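# Loss of localized integrals of motion at weak coupling in the presence of a single particle mobility edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modak, Ghosh and Mukerjee proposed, on numerical grounds, that a chain with a single particle mobility edge stays localized under weak interactions when a ratio $\epsilon$ of participation ratios exceeds one. We study this question rigorously, in the infinite chain at infinite temperature. We prove that any band of extended states delocalizes the integrals of motion as the interaction $V$ tends to zero, whatever the value of $\epsilon$. A conserved operator that overlaps a fixed local observable must carry a weight at least of order $|V|$ beyond a distance of order $|V|^{-2/3}$. Its localization length therefore diverges at least as $|V|^{-2/3}/\ln(1/|V|)$, even if it descends from a strongly localized orbital. The theorem covers both models for which many-body localization was predicted, at parameters where $\epsilon>1$. No golden rule or non-resonance assumption is needed, because we prove that the relevant scattering amplitude cannot vanish.

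## I. Introduction

Many-body localization (MBL) [1] is usually described by local integrals of motion, or l-bits, which are conserved operators with exponentially decaying tails [2]. At weak interaction they are pictured as dressed occupation numbers of localized orbitals. Their existence has been proved for certain strongly disordered chains, in most cases under an assumption on level statistics [3,4].

Quasi-periodic chains can have a mobility edge that separates localized from extended orbitals [5]. Exact diagonalization suggested that MBL survives in some of these chains [6]. Modak, Ghosh and Mukerjee [7] proposed to predict its survival from

$$\epsilon=\frac{\eta\,(1-MPR_D/L)}{MPR_L-1}.$$

Here $\eta$ is the number of localized states per extended state, and $MPR_L$ and $MPR_D$ are the mean participation ratios of the two kinds of state in a chain of length $L$. Their criterion is that the chain remains localized under weak interactions if $\epsilon>1$. It was inferred from interacting chains with $L\le16$.

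Later simulations reported a non-ergodic extended regime and interaction-enhanced localization [8]. Perturbative arguments allow either outcome: the extended states may act as a bath [9], or the localized particles may localize them [10]. Perturbative corrections to l-bits have been analyzed in fully localized chains [11]. A lone extended particle does not feel the interaction, but this says nothing about typical states at half filling. We know of no theorem on what happens there to the l-bits of the localized orbitals.

In this work we prove such a theorem. Let $\tau$ be the normalized trace, which is the infinite temperature state at half filling, and put $\|O\|_2^2=\tau(O^\dagger O)$. An *observable* is a Hermitian operator of even fermion parity. Its *tail weight* $w_O(r)$ is its squared $\|\cdot\|_2$ distance from the operators supported on the sites $|x|<r$. Our main result is the following.

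**Theorem.** *Let $H$ be a quasi-periodic chain with extended states, satisfying conditions (A) and (B) of Sec. II. For almost every phase $\phi$, every traceless local observable $A$ and every $\mu>0$, there is $\kappa>0$ with the following property. If $0<|V|<\kappa$ and an observable $O$ satisfies*

$$\|O\|_2\le1,\qquad |\tau(AO)|\ge\mu,\qquad \|[H,O]\|_2\le\kappa|V|^{3/2},$$

*then*

$$w_O\big(\kappa|V|^{-2/3}\big)\ \ge\ \kappa|V|. \tag{1}$$

Nothing is assumed about the shape of $O$ or about how it was constructed. It need not belong to a complete set of l-bits. What decides the outcome is whether the Lyapunov exponent vanishes on a set of energies of positive measure. The number of extended states and the participation ratios affect only the constant $\kappa$.

The mechanism is Mott's bath-assisted hopping, and the argument is a quantitative relative of Poincaré's obstruction to integrals of motion. An extended particle can move a localized particle from one orbital to another of nearby energy. In Sec. III we show that a conserved operator with a small tail must be insensitive to this process. In Sec. IV we show that the process occurs for every such pair of orbitals. The two facts are combined in Sec. V.

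## II. Models

We consider spinless fermions on $\mathbb Z$ with

$$H=\sum_{x,y}K_{xy}c_x^\dagger c_y+V\sum_xn_xn_{x+1},\qquad (Ku)(x)=-u(x+1)-u(x-1)+h_xu(x).$$

The potential is $h_x=f(2\pi\alpha x+\phi)$, with $f$ real analytic, $2\pi$-periodic and nonconstant. The frequency $\alpha$ is Diophantine, for example $(\sqrt5-1)/2$. Let $T_z(x,y)$ be the transfer matrix of $Ku=zu$ from $y$ to $x$, and let $\gamma(z)$ be its Lyapunov exponent. We require:

- **(A)** The set $\{E\in\mathbb R:\gamma(E)=0\}$ has positive Lebesgue measure. By Kotani theory, this is equivalent to the presence of absolutely continuous spectrum.
- **(B)** For almost every $\phi$, no eigenvalue of $K$ lies in this set.

*Single particle facts.* We use four known results. General background is in Ref. [12].

1. For almost every $E$ with $\gamma(E)=0$, the transfer matrices are analytically conjugate to rotations [13]. So by (A) there are a compact set $G$ of positive measure and a constant $M$ with $\|T_E(x,y)\|\le M$ for all $E\in G$ and all $x,y$. Expanding the matrix product in $z-E$ gives
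$$\|T_z(x,y)\|\le Me^{M|z-E||x-y|},\qquad E\in G,\ z\in\mathbb C. \tag{2}$$

2. For almost every $\phi$, the spectrum in $\{\gamma>0\}$ is pure point, and each eigenfunction there decays at both ends at the rate $\gamma(E)$ (Theorem 1.1 of Ref. [14]).

3. The function $\gamma$ is continuous on $\mathbb R$ [15]. By the Thouless formula it is then continuous on $\mathbb C$ and $\gamma(z)-\ln|z|\to0$ at infinity, so it is uniformly continuous. For each $E$ and $\delta>0$, we have $\|T_z(x,0)\|\le Ce^{(\gamma(E)+\delta)|x|}$ for all $z$ near $E$ [16].

4. For $\operatorname{Im}z>0$, let $u^\pm_z$ be the Weyl solutions, square summable at $\pm\infty$, with $u_z^\pm(0)=1$. They are analytic in $z$, and $\ln|u^\pm_z(x)|=\mp\gamma(z)x+o(|x|)$ as $|x|\to\infty$, locally uniformly in $z$ [12].

We fix a phase for which (B) and fact 2 hold. The eigenvalues $E_a$ are simple, with real normalized eigenfunctions $\psi_a$. Put $\gamma_a=\gamma(E_a)>0$. The spectrum has no isolated points, so by fact 2 every eigenvalue is a limit of other eigenvalues.

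*The two models predicted to show MBL.* We keep the names used in Ref. [7] and take $h\ne0$, $0<|\beta|<1$.

**Model I** has $f(\theta)=h\cos\theta/(1-\beta\cos\theta)$. Its mobility edge was established in Ref. [17]. For $h>0$, the spectrum is purely absolutely continuous where $\beta E+h<2$, and $\gamma>0$ where $\beta E+h>2$. The single boundary energy is almost surely not an eigenvalue, so (B) holds. Condition (A) holds whenever the spectrum meets the first region. Testing on single sites gives

$$\inf\operatorname{spec}(\beta K+h)\le\inf_x\frac{h}{1-\beta\cos(2\pi\alpha x+\phi)}=\frac h{1+|\beta|}.$$

Negative $h$ is equivalent under $K\to-K$. Hence (A) holds at least for $|h|<2(1+|\beta|)$.

**Model II** has $f(\theta)=h(1-\cos\theta)/(1+\beta\cos\theta)$. Up to the constant $h$, this is Model I with parameters $-(1+\beta)h$ and $-\beta$. Hence (B) holds, and (A) holds at least for $(1+\beta)|h|<2(1+|\beta|)$.

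## III. Interactions

*Operator space.* Let $\mathcal H$ be the Hilbert space of operators with $\langle A,B\rangle=\tau(A^\dagger B)$. Products of distinct Majorana operators form an orthonormal basis, and the number of factors is called the degree. The weight $w_O(r)$ is the sum of the squared coefficients of those products that reach a site with $|x|\ge r$.

Define graded commutators

$$\partial_xA=[c_x,A\},\qquad\bar\partial_xA=[c_x^\dagger,A\}.$$

Up to normalization, these are the annihilation operators of a Fock space structure on $\mathcal H$ whose particle number is the degree. For $A$ of degree $k$,

$$\sum_x\big(\|\partial_xA\|_2^2+\|\bar\partial_xA\|_2^2\big)=2k\|A\|_2^2, \tag{3}$$

and the terms with $|x|\ge r$ sum to at most $2k\,w_A(r)$. The operator $\partial(\psi)=\sum_x\psi(x)\partial_x$ has norm at most $2\|\psi\|$, and so does $\bar\partial(\psi)$.

For a bounded matrix $q$, write $\hat q=\sum q_{xy}c_x^\dagger c_y$. The map $[\hat q,\cdot\,]$ is a second quantized operator on this Fock space. It preserves the degree and is bounded at each degree.

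Let $\mathcal L=[H,\cdot\,]=\mathcal L_0+V\mathcal L_1$ be the self-adjoint generator of the dynamics on $\mathcal H$. The free part $\mathcal L_0$ preserves the degree, and $\mathcal L_1$ changes it by at most two. A product of degree $k$ fails to commute with only $O(k)$ terms of $H$, so both parts are bounded at each degree by Schur's test. They act on the fermions as

$$\mathcal L_0c_x=-\sum_yK_{xy}c_y,\qquad\mathcal L_1c_x=-B_x,\qquad B_x=c_x(n_{x-1}+n_{x+1}). \tag{4}$$

The $B_x$ are mutually orthogonal and have equal norms.

For the rest of this section, fix an even $k\ge2$. Let $0<|V|\le1$, and let $O$ be an observable with $\|O\|_2\le1$ and $\|\mathcal LO\|_2\le|V|$. Let $O'$ be its part of degree at most $k+4$. Projecting $\mathcal LO$ on these degrees gives

$$\|\mathcal L_0O'\|_2\lesssim|V|. \tag{5}$$

Constants hidden in $\lesssim$ never depend on $V$, $O$ or the radius $R$ introduced next. Put $n=\lceil1/|V|\rceil$, take an integer $1\le R\le n$, and set

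$$w=w_O(R),\qquad\Delta=|V|R^{3/2}+\sqrt{nw}.$$

Let $P$ be the spectral projection of $K$ on $G$. Let $\theta_r$ be the piecewise linear cutoff that equals $1$ for $|x|\le r$ and $0$ for $|x|\ge2r$. The commutator $[K,\theta_r]$ has norm at most $2/r$ and involves only sites with $r\le|x|\le2r$.

*Extended state content of a conserved operator.* Extended modes leave a region of size $R$ in a time of order $R$. A conserved operator confined to that region can therefore depend on them only weakly. To express this, define $v,\bar v:\ell^2(\mathbb Z)\to\mathcal H$ by $v\delta_x=\partial_xO'$ and $\bar v\delta_x=\bar\partial_xO'$.

**Lemma 1.** *If $D=PD$ is an operator on $\ell^2(\mathbb Z)$ of rank $\lesssim n$, then the trace norms of $vD$ and $\bar vD$ are $\lesssim\|D\|\,\Delta$.*

*Proof.* We first show that for real $\lambda$, and $\psi$ supported in $|x|\le2R$,

$$\|P\psi\|\lesssim R\,\|(K-\lambda)\psi\|. \tag{6}$$

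If $\operatorname{dist}(\lambda,G)\ge1/R$, this follows from the spectral theorem. Otherwise, (2) bounds the transfer matrices at energy $\lambda$ by a constant on $|x|\le2R+1$. Solving the recursion from the left then gives

$$|\psi(x)|\lesssim\sum_y|((K-\lambda)\psi)(y)|\lesssim\sqrt R\,\|(K-\lambda)\psi\|.$$

Squaring and summing over $x$ proves (6).

The square of (6) is an inequality between finite matrices, valid for every real $\lambda$. By the spectral theorem it also holds for $\mathcal H$-valued $\psi$ of bounded degree, with $\lambda$ replaced by $\pm\mathcal L_0$.

Regard $v$ as the $\mathcal H$-valued function $x\mapsto\partial_xO'$. By (4), $((K+\mathcal L_0)v)(x)=\partial_x\mathcal L_0O'$. Equations (3) and (5) then give

$$\|(K+\mathcal L_0)\theta_Rv\|\lesssim|V|+\sqrt w/R,$$

where the second term comes from $[K,\theta_R]v$. By (6), the operator $v\theta_RP$ has Hilbert–Schmidt norm $\lesssim R|V|+\sqrt w$. Its rank is at most $4R$, so its trace norm is $\lesssim\Delta$.

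The operator $v(1-\theta_R)$ has Hilbert–Schmidt norm $\lesssim\sqrt w$, and $D$ has Hilbert–Schmidt norm $\lesssim\sqrt n\,\|D\|$. The claim follows from $vD=v\theta_RPD+v(1-\theta_R)D$. For $\bar v$, use $K-\mathcal L_0$ instead. ∎

*Energy transfer to the extended states.* For $j=0,1$, let $u^j_z$ solve $Ku=zu$ with $u_z^j(i)=\delta_{ij}$ for $i=0,1$. Fix a real $\omega$ and a bounded real function $g$ supported in $G_\omega=G\cap(G-\omega)$. For a choice of $i,j\in\{0,1\}$, define

$$F(x,y)=\int g(E)\,u^i_E(x)\,u^j_{E+\omega}(y)\,dE. \tag{7}$$

**Lemma 2.** *$F$ is a bounded real operator with $F=PFP$ and $KF-FK=-\omega F$.*

*Proof.* We use the standard link between bounded solutions and extended states [18]. For $p\in L^2(G)$, put $(U_jp)(x)=\int_Gp(E)u^j_E(x)\,dE$. Summation by parts expresses

$$(E-E')\sum_{|x|\le N}u^j_E(x)u^j_{E'}(x)$$

as four boundary terms. Each is a function of $E$ times a function of $E'$, and both factors are bounded by $M$. The Hilbert transform is bounded on $L^2$, so $\sum_{|x|\le N}|U_jp(x)|^2\lesssim\|p\|^2$ uniformly in $N$.

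Thus $U_j$ is bounded. It intertwines multiplication by $E$ with $K$, so $PU_j=U_j$. Finally, $F$ is the composition of $U_j^*$, translation by $\omega$, multiplication by $g$, and $U_i$. ∎

To $F$ we associate its Hartree–Fock operator

$$\hat q=\sum_{x,y}F(x,y)\{c_y^\dagger,B_x\}=\sum_x\sum_{x'=x\pm1}\big[F(x,x)\,n_{x'}-F(x,x')\,c_{x'}^\dagger c_x\big]. \tag{8}$$

Let $F_n=P\theta_nF\theta_nP$, and define $\hat q_n$ from $F_n$ in the same way. As $n\to\infty$, $F_n\to F$ strongly. The matrices $q_n$ are tridiagonal with uniformly bounded entries that converge to those of $q$. Hence $q_n\to q$ and $q_n^T\to q^T$ strongly.

*A golden rule inequality.* Let $c_a=\sum_x\psi_a(x)c_x$. An *orbital monomial* is a product of distinct factors $c_a$ and $c_a^\dagger$, in which each pair $c_a^\dagger c_a$ is replaced by $c_a^\dagger c_a-\frac12$. It is a bounded operator of definite degree and an eigenvector of $\mathcal L_0$.

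**Lemma 3.** *Let $Y$ be an orbital monomial of degree $k$ with $\mathcal L_0Y=\omega Y$. Then*

$$\big|\langle Y,[\hat q_n,O]\rangle\big|\lesssim\Delta+|V|^{-3/2}\|\mathcal LO\|_2, \tag{9}$$

*with a constant that may depend on $Y$ and $F$.*

*Proof.* Consider the linear functional

$$\ell(A)=\sum_{x,y}F_n(x,y)\,\langle Y,\bar\partial_y\partial_xA\rangle.$$

It depends only on the part of $A$ of degree $k+2$. Therefore

$$\ell(\mathcal LO)=\ell(\mathcal L_0O')+V\ell(\mathcal L_1O'). \tag{10}$$

The operator $F_n$ has bounded norm and rank at most $4n$. By Cauchy–Schwarz and (3),

$$|\ell(\mathcal LO)|\lesssim\sqrt n\,\|\mathcal LO\|_2.$$

To estimate the other terms, let $X:\ell^2\to\mathcal H$ be bounded and let $D=PDP$ have rank $\lesssim n$. Lemma 1 gives

$$\Big|\sum_{x,y}D(x,y)\langle X\delta_y,\partial_xO'\rangle\Big|=|\operatorname{Tr}X^*vD|\lesssim\|X\|\,\|D\|\,\Delta. \tag{11}$$

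The same bound holds with $\langle X\delta_x,\bar\partial_yO'\rangle$ as the last factor.

By (4) and $\mathcal L_0Y=\omega Y$,

$$\ell(\mathcal L_0O')=\sum_{x,y}D(x,y)\langle Y,\bar\partial_y\partial_xO'\rangle,\qquad D=\omega F_n+KF_n-F_nK.$$

Lemma 2 shows that $D=P\big([K,\theta_n]F\theta_n+\theta_nF[K,\theta_n]\big)P$. This has rank $\lesssim n$ and norm $\lesssim|V|$. Taking $X\delta_y=\bar\partial_y^*Y$ in (11) gives $|\ell(\mathcal L_0O')|\lesssim|V|\Delta$.

For the interaction term, (4) and the Jacobi identity give

$$\bar\partial_y\partial_x\mathcal L_1O'=\big[\{c_y^\dagger,B_x\},O'\big]+\mathcal L_1\bar\partial_y\partial_xO'-\{B_y^\dagger,\partial_xO'\}-\{B_x,\bar\partial_yO'\}. \tag{12}$$

The first term contributes $\langle Y,[\hat q_n,O]\rangle$ to $\ell(\mathcal L_1O')$. The other three have the form (11), with $D=F_n$ and, respectively,

$$X\delta_y=\bar\partial_y^*\mathcal L_1Y,\qquad X\delta_y=\{B_y,Y\},\qquad X\delta_x=\{B_x^\dagger,Y\}.$$

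The first of these maps is bounded because $\mathcal L_1Y\in\mathcal H$. The other two are bounded because $Y$ is a bounded operator and the $B_x$ are orthogonal. So these three terms contribute $\lesssim\Delta$.

For strictly local $O'$, all the sums above are finite. Every term is continuous in $O'$ at bounded degree, so the identities hold in general. Inserting the estimates in (10) and dividing by $|V|$ gives (9). ∎

## IV. Determination of the scattering amplitude

Lemma 3 is useful only if $\hat q$ really moves particles between orbitals. Fix two eigenvalues and let $\omega=E_a-E_b$. Write $W_x(u,\psi)=u(x)\psi(x+1)-u(x+1)\psi(x)$. Grouping the terms of (8) by bonds gives

$$q_{ab}:=\langle\psi_a,q\psi_b\rangle=\int g(E)\,S_{ij}(E)\,dE, \tag{13}$$

where

$$S_{ij}(z)=\sum_xW_x(u^i_z,\psi_a)\,W_x(u^j_{z+\omega},\psi_b).$$

This is the Born amplitude for the process in which an extended particle gains the energy $\omega$ while a localized particle moves from $a$ to $b$.

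**Lemma 4.** *For every $a$ there is $\omega_0>0$ with the following property. Whenever $0<|E_a-E_b|<\omega_0$, some choice of $i$, $j$ and $g$ gives $q_{ab}\ne0$.*

The idea is to continue the amplitude analytically until the extended waves become the orbitals $\psi_b$ and $\psi_a$ themselves. There it is a sum of squares. Evaluating products of solutions at eigenvalues is a familiar device in inverse spectral theory [19].

*Proof.* Choose $\omega_0$ so that two conditions hold for $|\omega|<\omega_0$:

- $G_\omega$ has positive measure. This is possible because translation is continuous in $L^1$.
- $\sup_z|\gamma(z+\omega)-\gamma(z)|<\gamma_a/2$. This is possible by fact 3.

Suppose that $q_{ab}=0$ for all $i$, $j$ and $g$. Then all four functions $S_{ij}$ vanish almost everywhere on $G_\omega$. By (2) and the exponential decay of the orbitals, they are analytic near each point of $G_\omega$. They therefore vanish in a disc around a density point of $G_\omega$.

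For $\operatorname{Im}z>0$, consider the forward amplitude

$$S(z)=\sum_xW_x(u^+_z,\psi_a)\,W_x(u^-_{z+\omega},\psi_b).$$

By fact 4, the product of the two Weyl solutions grows at the rate $|\gamma(z+\omega)-\gamma(z)|<\gamma_a/2$, while $\psi_a$ decays at the rate $\gamma_a$. The series thus converges locally uniformly, and $S$ is analytic in the whole upper half plane. In the upper half of the disc,

$$S(z)=\sum_{i,j}u^+_z(i)\,u^-_{z+\omega}(j)\,S_{ij}(z)=0.$$

Hence $S\equiv0$.

Now take $z=E_b+it$ with $t\downarrow0$, so that $z+\omega=E_a+it$. Pick sites with $\psi_b(x_1)\ne0$ and $\psi_a(x_2)\neq0$. Define two solutions:

- $\chi^+_t$ is the solution at energy $z$ that equals $-it(K-z)^{-1}\delta_{x_1}$ on $x\ge x_1$.
- $\chi^-_t$ is the solution at energy $z+\omega$ that equals $-it(K-z-\omega)^{-1}\delta_{x_2}$ on $x\le x_2$.

They are multiples of $u^+_z$ and $u^-_{z+\omega}$, so

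$$\sum_xW_x(\chi^+_t,\psi_a)\,W_x(\chi^-_t,\psi_b)=0. \tag{14}$$

By the spectral theorem, $\chi_t^+\to\psi_b(x_1)\psi_b$ and $\chi_t^-\to\psi_a(x_2)\psi_a$ pointwise.

For $x\to+\infty$ we have $|\chi_t^+|\le1$, and fact 3 gives $|\chi_t^-|\lesssim e^{(\gamma_a+\delta)x}$, uniformly for small $t$. By fact 2, the summand of (14) is then $\lesssim e^{-(\gamma_b-3\delta)x}$. In the same way it is $\lesssim e^{-(\gamma_a-3\delta)|x|}$ for $x\to-\infty$. Taking $\delta$ small, dominated convergence gives

$$\sum_xW_x(\psi_a,\psi_b)^2=0.$$

Consecutive Wronskians differ by $\pm\omega\,\psi_a(x)\psi_b(x)$, so $\psi_a\psi_b\equiv0$. At a site with $\psi_a(x)\ne0$ we get $\psi_b(x)=0$, and then $W_x=0$ gives $\psi_b(x+1)=0$. This forces $\psi_b\equiv0$, a contradiction. ∎

## V. Criterion for the loss of localization

*Proof of the theorem.* Suppose that no $\kappa$ works. Then there are sequences $\kappa_m\to0$, $0<|V_m|<\kappa_m$ and $O_m$ that satisfy the hypotheses and violate (1). Put $R_m=\lceil\kappa_m|V_m|^{-2/3}\rceil$. With this choice, the right side of (9) tends to zero.

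Pass to a subsequence along which $O_m$ converges weakly in $\mathcal H$. The limit is an observable whose overlap with $A$ has modulus at least $\mu$. Since $A$ is traceless, the limit has a nonzero component $\Omega$ of some even degree $k\ge2$. By (5), $\mathcal L_0\Omega=0$.

In Lemma 3, write the left side as $\langle[\hat q_n^\dagger,Y],O_m\rangle$. The first entry converges in norm, so

$$\langle Y,[\hat q,\Omega]\rangle=0. \tag{15}$$

This holds for every $\omega$, every $F$ of the form (7), and every orbital monomial $Y$ of degree $k$ with $\mathcal L_0Y=\omega Y$.

Define the matrix

$$\rho_{xy}=\langle\partial_x\Omega,\partial_y\Omega\rangle.$$

It is positive semidefinite. Since $\bar\partial_x\Omega=-(\partial_x\Omega)^\dagger$, Eq. (3) gives $\operatorname{Tr}\rho=k\|\Omega\|_2^2$, which is finite and nonzero. The relation $\mathcal L_0\partial_x\Omega=-\sum_yK_{xy}\partial_y\Omega$ and the self-adjointness of $\mathcal L_0$ show that $\rho$ commutes with $K$.

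The eigenspaces of $\rho$ with nonzero eigenvalue are finite dimensional and invariant under $K$. They are therefore spanned by eigenfunctions of $K$, and

$$\rho=\sum_a\rho_a|\psi_a\rangle\langle\psi_a|,\qquad0<\sum_a\rho_a<\infty. \tag{16}$$

In particular, $\partial(\psi)\Omega=\bar\partial(\psi)\Omega=0$ whenever $\psi$ is orthogonal to all the $\psi_a$. So $\Omega$ lies in the closed span of the orbital monomials.

Fix $a$ with $\rho_a>0$, and let $b$ be as in Lemma 4. Put $\omega=E_a-E_b$ and choose $F$ with $q_{ab}\ne0$. Write $\partial_a=\partial(\psi_a)$. From $[c_x,\hat q]=\sum_yq_{xy}c_y$ and cyclicity of the trace,

$$\langle\partial_b\Omega,\partial_a[\hat q,\Omega]\rangle=\rho_b\,q_{ab}+\langle\partial_b\Omega,[\hat q,\partial_a\Omega]\rangle,$$

$$\langle\partial_b[\hat q^\dagger,\Omega],\partial_a\Omega\rangle=\rho_a\,q_{ab}+\langle\partial_b\Omega,[\hat q,\partial_a\Omega]\rangle.$$

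Subtract these equations, and use $[\hat q^\dagger,\Omega]=-[\hat q,\Omega]^\dagger$. The result is

$$(\rho_b-\rho_a)\,q_{ab}=\big\langle\,\partial_a^*\partial_b\Omega+(\partial_b^*\partial_a\Omega)^\dagger,\ [\hat q,\Omega]\,\big\rangle. \tag{17}$$

The first entry on the right has degree $k$ and is an eigenvector of $\mathcal L_0$ with eigenvalue $\omega$. It lies in the closed span of the orbital monomials, hence in that of the monomials with this degree and eigenvalue. By (15), the right side of (17) vanishes.

Thus $\rho_b=\rho_a>0$ for every eigenvalue $E_b$ sufficiently close to $E_a$. There are infinitely many of these, which contradicts (16). ∎

*Localization length.* Let $O$ be a conserved observable with $\|O\|_2\le1$ and $|\tau(AO)|\ge\mu$. Suppose that it has exponential tails, $\sqrt{w_O(r)}\le Ce^{-r/\xi}$. Then (1) gives

$$\xi\ \ge\ \frac{\kappa\,|V|^{-2/3}}{\ln\!\big(C/\sqrt{\kappa|V|}\,\big)}. \tag{18}$$

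This diverges as $V\to0$, even if $C$ is allowed to grow as any power of $1/|V|$. The operator norm dominates $\|\cdot\|_2$, so (18) also applies to tails measured in operator norm.

*Slower tails.* Let $e(r)$ be any envelope with $e(r)=o(r^{-3/4})$. For all sufficiently small $V\ne0$, no conserved traceless observable with $\|O\|_2=1$ obeys $\sqrt{w_O(r)}\le e(r)$ for all $r$. No overlap condition is needed here.

To see this, choose $r_0$ with $e(r_0)\le\frac12$. Such an $O$ would have an overlap, bounded below, with one of finitely many traceless basis observables supported in $|x|<r_0$. The theorem would then give $\sqrt{\kappa|V|}\le e(\kappa|V|^{-2/3})$, which fails for small $V$.

*Finite chains.* Let $O$ be as in (18), but conserved by the open chain on $|x|\le L$, where $L\ge\kappa|V|^{-2/3}$. Only the two cut bonds contribute to $[H,O]$, so

$$\|[H,O]\|_2^2\lesssim w_O(L)\le w_O(\kappa|V|^{-2/3}).$$

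Either the theorem applies to $O$, or this commutator has norm above $\kappa|V|^{3/2}$. In both cases $w_O(\kappa|V|^{-2/3})\gtrsim|V|^3$. So (18) holds uniformly in such $L$, up to a constant factor.

*Memory.* Let $\|A\|_2\le1$ and consider the time average $O=T^{-1}\int_0^TA(t)\,dt$, as in the l-bit construction of Ref. [20]. It satisfies $\|[H,O]\|_2\le2/T$. The theorem therefore applies for all $T\ge2\kappa^{-1}|V|^{-3/2}$, including $T=\infty$. At these times, either the time averaged autocorrelation of $A$ has fallen below $\mu$, or the averaged operator has developed the tail (1).

*Comparison with the participation ratio criterion.* The table lists the parameters studied in Ref. [7].

| Model | $\beta$ | $\epsilon>1$ and MBL, as reported in Ref. [7] | The theorem applies at least for |
|---|---|---|---|
| I | $-0.6$ | $h\gtrsim2$ | $0<h<3.2$ |
| II | $-0.75$ | $h\gtrsim6$ | $0<h<14$ |

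The ranges overlap for both models. In the overlap, $\epsilon>1$ predicts that localization survives weak interactions. The theorem shows that no integral of motion keeps a bounded localization length as $V\to0$. The bound (18) is the same on both sides of $\epsilon=1$, apart from the constant $\kappa$.

## VI. Non-interacting limit

At $V=0$, each operator $O_a=2c_a^\dagger c_a-1$ is conserved and has unit norm. Its overlap with $n_x-\frac12$ is $\psi_a(x)^2/2$, and its tail weight is $\lesssim e^{-2(\gamma_a-\delta)r}$. Its localization length $1/\gamma_a$ can be of the order of a lattice spacing. By (18), no family of conserved operators approaches $O_a$ with a bounded localization length as $V\to0$. The non-interacting limit is thus singular even for orbitals far from the mobility edge.

This conclusion does not follow from the mere coexistence of localized and extended states. Consider a Falicov–Kimball type chain [21] in which hopping connects only the even sites, and these carry the potential of Model I. It has a mobility edge. Yet $n_x$ on each odd site is conserved for every $V$, because the frozen orbitals do not overlap and all amplitudes $q_{ab}$ between them vanish. Lemma 4 shows that such a decoupling never occurs in the nearest neighbor chains of Sec. II.

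## VII. Conclusions

We have proved that, in the quasi-periodic chains of Sec. II, extended single particle states prevent every integral of motion from staying localized as weak interactions are turned off. Each conserved operator with a fixed local overlap has a weight at least of order $|V|$ beyond a distance of order $|V|^{-2/3}$. This holds at infinite temperature and half filling, for the two models on which the prediction of MBL for $\epsilon>1$ was based. A necessary single particle condition for l-bits of bounded size at weak coupling is therefore, under (B), that the Lyapunov exponent be positive at almost every energy.

The result has the following limits.

- The constant $\kappa$ is not explicit, and it depends on the phase and on the local observable. The theorem does not address the data of Ref. [7] at a given finite $V$ and $L\le16$.
- We have not proved thermalization. A localized phase with a length larger than (18) is not excluded by our argument. Avalanche theory [22] would regard such a phase as unstable to a thermal inclusion, but that step is heuristic.
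- We do not claim that the exponent $2/3$ is optimal, or that l-bits exist when all orbitals are localized.
- Models III–V of Ref. [7], for which no MBL was reported, lie outside the class treated here.

## References

1. D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).
2. M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).
3. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
4. W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679; D. S. Borgnia *et al.*, arXiv:2612.43760.
5. S. Ganeshan, J. H. Pixley and S. Das Sarma, Phys. Rev. Lett. **114**, 146601 (2015).
6. R. Modak and S. Mukerjee, Phys. Rev. Lett. **115**, 230401 (2015); X. Li, S. Ganeshan, J. H. Pixley and S. Das Sarma, Phys. Rev. Lett. **115**, 186601 (2015).
7. R. Modak, S. Ghosh and S. Mukerjee, arXiv:1602.02067.
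8. Y.-T. Tu, D. Vu and S. Das Sarma, arXiv:2305.15471; K. Huang, D. Vu, S. Das Sarma and X. Li, arXiv:2305.20090.
9. R. Nandkishore and A. C. Potter, arXiv:1406.0847.
10. R. Nandkishore, arXiv:1506.05468; K. Hyatt *et al.*, arXiv:1601.07184.
11. V. Ros, M. Müller and A. Scardicchio, Nucl. Phys. B **891**, 420 (2015); J. K. Jiang, F. M. Surace and O. I. Motrunich, arXiv:2507.03115.
12. D. Damanik and J. Fillman, *One-Dimensional Ergodic Schrödinger Operators I* (AMS, 2022).
13. A. Avila, B. Fayad and R. Krikorian, Geom. Funct. Anal. **21**, 1001 (2011).
14. L. Ge and S. Jitomirskaya, arXiv:2612.25132.
15. J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).
16. A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997); see also Lemma 2.1 of Ref. [14].
17. Y. Wang, X. Xia, J. You, Z. Zheng and Q. Zhou, arXiv:2110.00962.
18. B. Simon, Proc. Amer. Math. Soc. **124**, 3361 (1996).
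19. J. Pöschel and E. Trubowitz, *Inverse Spectral Theory* (Academic Press, 1987).
20. A. Chandran, I. H. Kim, G. Vidal and D. A. Abanin, Phys. Rev. B **91**, 085425 (2015).
21. For chains of this type, see A. Smith, J. Knolle, D. L. Kovrizhin and R. Moessner, Phys. Rev. Lett. **118**, 266601 (2017).
22. W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).
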